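\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\bL}{\mathbf L}
\newcommand{\bs}{\mathbf s}
\newcommand{\ts}{\widetilde{\mathbf s}}
\newcommand{\up}{\upsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\vk}{\varkappa}
\newcommand{\pr}{\mathrm{pr}}

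\begin{document}

\noindent{\large\bf The variational bicomplex of a singular graded space. Exactness and cohomology}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We study the variational bicomplex of even and odd fields with values in an arbitrary graded space over a manifold. The space may be singular, non-reduced, infinite-dimensional or a quotient. All rows of contact forms are shown to be exact, by a global homotopy operator which is natural in the space. If the space is locally a product, the variational complex computes its de Rham cohomology. For analytic fields in an isolated hypersurface singularity, the defect of the algebraic Poincar\'e lemma is the difference of the Milnor and Tjurina numbers. The first variational formula, the iterated cohomology of a nilpotent contact supersymmetry below the top degree, and exact triangles for its relative cohomology are obtained for every graded space.

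\section{Introduction}

The cohomology of the variational bicomplex governs identically conserved currents, null Lagrangians and the inverse problem of the calculus of variations. For a fibred manifold $Y\to X$, $n=\dim X$, it is given by the acyclicity theorem \cite{and,tak,tul,vin}: the rows of contact forms are exact, and the variational complex has the de Rham cohomology of $Y$.

Giachetta, Mangiarotti and Sardanashvily \cite{gms} treated even and odd fields over an arbitrary base. For polynomial forms on the jets of an affine bundle and an odd vector bundle, they computed the cohomology of the short variational complex and proved that the one-contact row is exact (\cite{gms}, Theorem 4.1). They applied this to the iterated cohomology of nilpotent contact supersymmetries. Sardanashvily later replaced the affine bundle by any fibre bundle \cite{sard}. The higher contact rows, left aside in \cite{gms}, are also used for graded fields, together with Anderson's global homotopy operator \cite{and,df,ss}.

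In all these results, fields take values in a manifold, possibly graded. The proofs use a basis $\theta^A_\La$ of contact forms, which need not exist on a singular space. Yet singular field spaces occur precisely in supersymmetric models. The BRST transformation of the pure spinor formalism is nilpotent only on a singular cone \cite{berk}, and a nilpotent superfield \cite{roc} is subject to non-reduced algebraic constraints. Khavkine and Schreiber \cite{ks} defined jets of arbitrary generalized smooth spaces, with singular spaces among their motivations. However, the acyclicity theorem stated in that framework \cite{gs} is still the one for bundles of manifolds.

We have two aims. The first is to remove the hypothesis on the field space. A graded space will be any presheaf on infinitesimally thickened superdomains. For every such space $Y$ over $X$, we prove that all contact rows of the bicomplex of finite jet order are exact. No smoothness, flatness, reducedness or finiteness of dimension is required. If $Y$ is locally a product, the whole variational complex has the de Rham cohomology of $Y$ (Theorem \ref{main}). This contains the results quoted above (Appendix A). The answer is no longer topological. For an isolated hypersurface singularity, the Helmholtz conditions can fail to be sufficient even locally, and the defect is computed exactly (Corollary \ref{hyp}).

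The second aim is to treat nilpotent contact supersymmetries on these spaces. We identify their iterated cohomology in form degrees $m<n$, and relate their relative cohomology to total cohomology in every form degree (Theorem \ref{brst}). This turns the epimorphism of \cite{gms}, Theorem 6.2, into an isomorphism and extends Theorem 6.5 there. We also show that Theorem 6.4 of that paper does not hold as stated (Remark \ref{corr}).

The main step is the following. Variations of a field in a singular space need not form a vector space, but they can always be multiplied by a function $f$ on $X$. This gives operators $M_f$ on contact forms (Section 3). Regarded as differential operators in $f$, they make each contact row a retract of a Spencer complex, whose exactness has nothing to do with $Y$ (Section 4).

Several ingredients are known for manifolds. We define forms by their values on families of fields, following \cite{df,zuck}. The operators $M_f$ generalize the vertical endomorphisms, which Saunders \cite{saun} constructed by reparametrizing a family of sections. Related operators appear in \cite{tul}. Spencer complexes enter the proof in \cite{vin}, and a connection on $X$ is used in \cite{and}. We also use the familiar description of forms as functions on maps from the odd line \cite{ksev}. In the purely algebraic case (Proposition \ref{alg}), the descriptions of K\"ahler differentials of jet algebras in \cite{bd,dfd} are closely related to the exactness of the rows. To our knowledge, the acyclicity theorem for general graded spaces is new.

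\section{Graded spaces}

The base $X$ is a connected, Hausdorff, second-countable smooth manifold of dimension $n\geq1$. The parity $|\alpha|$ of a form is the sum of its Grassmann parity and its degree, and all signs refer to this parity. The convention of \cite{gms} differs by the usual sign twist, which does not affect cohomology.

A Weil superalgebra $W$ is a finite-dimensional supercommutative algebra which is the sum of $\R$ and a nilpotent ideal. A \emph{test space} $T$ is given by an algebra
\[
\cO(T)=C^\infty(V)\otimes W,
\]
where $V$ is diffeomorphic to an open subset of some $\R^p$. A morphism $T'\to T$ is an even homomorphism $\cO(T)\to\cO(T')$ which acts on $C^\infty(V)$ by substituting even functions for the coordinates, by means of Taylor's formula. Up to the choice of the domains $V$, this is the graded version of the site used in \cite{dub,ks}. Open subsets of $V$ define open subspaces of $T$. Morphisms pull back the exterior forms
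\[
\Om^*(T)=\Om^*(V)\otimes\Om^*_W,
\]
where $\Om^*_W$ is the algebra of K\"ahler forms of $W$.

A \emph{graded space} $Y$ is a presheaf of sets on the category of test spaces. No sheaf condition is needed. Elements of $Y(T)$ are called plots and are written $y:T\to Y$. A form $\alpha\in\Om^q(Y)$ assigns to each plot a form $\alpha[y]\in\Om^q(T)$, compatibly with pull-back. The cohomology of $\Om^*(Y)$ is the de Rham cohomology $H^*(Y)$. It is homotopy invariant, since a morphism $\R\times Y\to Y'$ gives the usual homotopy operator on each plot.

The following are graded spaces.
\begin{itemize}
\item Any graded manifold, with its usual forms.
\item The zero locus of any ideal of functions on a graded manifold. Its plots are those which annihilate the ideal.
\item Any diffeological space, e.g., an infinite-dimensional manifold or a leaf space, regarded as the colimit of its ordinary plots. Its forms are the diffeological ones.
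\item The quotient of a graded space by any group action.
\end{itemize}

A subpresheaf $Y'\subset Y$ is \emph{open} if its preimage under each plot $y:T\to Y$ is an open subspace $y^{-1}(Y')$ of $T$. From now on, $Y$ is equipped with an arbitrary morphism $\pi:Y\to X$.

\begin{defi}\label{lp}
We call $Y$ a \emph{local product} if there are open subspaces $Y_i\subset Y$ and even functions $\chi_i\in\Om^0(Y)$ with the following properties. Each $Y_i$ is isomorphic over $X$ to $U_i\times F_i$, where $U_i\subset X$ is a coordinate domain and $F_i$ is a graded space. For every plot $y$, the functions $\chi_i[y]$ have locally finite supports, contained in $y^{-1}(Y_i)$, and their sum is $1$.
\end{defi}

Every locally trivial bundle over $X$ with an arbitrary graded space as its fibre is a local product: take a partition of unity on $X$. So is every submersion of a graded manifold onto $X$.

\section{Variational bicomplex of a graded space}

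Let $U\subset X$ be a coordinate domain. A \emph{family} of fields with parameter space $T$ is a plot $\phi:T\times U\to Y$ such that $\pi\circ\phi=\pr_U$. We write
\[
\Om^*(T\times U)=\bigoplus\Om^{k,m}(T\times U),\qquad d=d_T+d_U,
\]
where $k$ is the degree along $T$ and $m$ the degree along $U$.

For a morphism $\xi:T\to U$, let $I_\xi\subset\cO(T\times U)$ be the ideal of its graph. It is generated by the functions $x^\la-\xi^\la$. The algebra $\cO(T\times U)/I_\xi^{r+1}$ defines a test space $T^r_\xi$. The substitution $x=\xi+\ve$ identifies it with $T\times D_r$, where
\[
\cO(D_r)=\R[\ve^1,\dots,\ve^n]/(\ve^1,\dots,\ve^n)^{r+1}.
\]
Two families \emph{agree to order $r$ along $\xi$} if their restrictions to $T^r_\xi$ coincide.

\begin{defi}\label{form}
A $k$-contact, $m$-horizontal form of jet order at most $r$ is a rule $\om$ which assigns to each family a form $\om[\phi]\in\Om^{k,m}(T\times U)$, such that:

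(a) the rule commutes with pull-back by the products $T'\times U'\to T\times U$ of a morphism $T'\to T$ and an inclusion $U'\subset U$;

(b) if $\phi$ and $\phi'$ agree to order $r$ along $\xi$, then $\om[\phi]-\om[\phi']\in I_\xi\Om^*(T\times U)$.
\end{defi}

Let $\cS^{k,m}_r$ be the space of these forms, and put $\cS^{k,m}=\bigcup_r\cS_r^{k,m}$. The sum $\cS^*=\cS^*(Y)=\bigoplus\cS^{k,m}$ is an algebra, and $h_0$ denotes its projection onto $\cS^{0,*}$. For a graded manifold, $\cS^*$ is the usual algebra of forms of finite jet order (Appendix A).

By (a) and gluing, $\om[\phi]$ is also defined when $\phi$ is given only on an open subspace of $T\times U$. Condition (b) can be checked locally. Since $\bigwedge^mT^*X$ is a direct summand of a trivial bundle, we have
\begin{equation}\label{tens}
\cS_r^{k,m}=\Om^m(X)\otimes_{C^\infty(X)}\cS_r^{k,0}.
\end{equation}
The total and vertical differentials are
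\[
(d_H\om)[\phi]=d_U(\om[\phi]),\qquad (d_V\om)[\phi]=d_T(\om[\phi]),\qquad d=d_H+d_V.
\]

\begin{lem}\label{ord}
The operators $d_H$ and $d_V$ raise the jet order by at most one.
\end{lem}

\begin{proof}
Let $\om$ have order at most $r$, and let $\phi,\phi'$ agree to order $r+1$ along $\xi$. Put $\beta=\om[\phi]-\om[\phi']$. Pull both families back to the parameter space $T\times D_1$. Since $I_\xi^{r+2}\subset I_{\xi+\ve}^{r+1}$, they agree there to order $r$ along $\xi+\ve$. By (a) and (b), taking components of form degree zero along $D_1$, we find that $\beta\otimes1$ lies in the ideal of $\Om^*(T\times U)\otimes\cO(D_1)$ generated by the $x^\la-\xi^\la-\ve^\la$. The homomorphism
\[
\Om^*(T\times U)\otimes\cO(D_1)\to\Om^*(T\times U)/I_\xi^2\Om^*(T\times U),\qquad \ve\mapsto x-\xi,
\]
kills this ideal. Hence $\beta\in I_\xi^2\Om^*$, so $d_U\beta$ and $d_T\beta$ belong to $I_\xi\Om^*$.
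\end{proof}

Thus $\cS^{*,*}$ is a bicomplex. We denote its total cohomology by $H^*_\infty(Y)$. There is a morphism of differential algebras
\[
j:\Om^*(Y)\to\cS^*,\qquad (j\alpha)[\phi]=\alpha[\phi].
\]
Its values have order at most one, because a form which pulls back to zero on $T^1_\xi$ lies in $I_\xi\Om^*(T\times U)$.

We now define the multiplication of variations by a function.

\begin{prop}\label{mult}
For $k\geq1$ and $f\in C^\infty(X)$, there are $\R$-linear operators $M_f:\cS^{k,m}_r\to\cS^{k,m}_r$, independent of $r$ and natural in $Y$, such that:

(i) $M_f$ is $\R$-linear in $f$, and $M_1\om=k\om$;

(ii) $M_fd_H=d_HM_f$;

(iii) if the $r$-jet of $f$ vanishes at $x_0$, then $(M_f\om)[\phi]$ vanishes at $x=x_0$ for every $\om\in\cS_r^{k,m}$ and every $\phi$.
\end{prop}

\begin{proof}
Let $T_k$ be the test space with $\cO(T_k)=\Om^*(T)/\Om^{>k}(T)$. It depends functorially on $T$. Let $\Theta$ be the odd line with coordinate $\eta$. Given $f_1,\dots,f_l\in C^\infty(X)$, put
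\[
u=1+\sum t_af_a,\qquad t\in\R^l,\qquad Q=\R^l\times T_k\times\Theta.
\]
Define a morphism $e:Q\times U\to T\times U$ over $U$ by
\begin{equation}\label{e}
e^*b=b+\eta\,u\,d_Tb,\qquad b\in\cO(T\times U).
\end{equation}
Here $d_Tb$ is regarded as a function on $T_k\times U$. This is a morphism because $\eta u\,d_T$ is an even derivation and $\eta^2=0$. Therefore $\phi\circ e$ is a family with parameter space $Q$, whatever $Y$ is.

Let $c$ be the homomorphism on $\Om^*(Q\times U)$ which sets $\eta=0$ and $d\eta=1$, kills the $dt_a$ and the differentials of all functions on $T_k$, and keeps the $dx^\la$ and the functions on $\R^l\times T_k\times U$. Its values are elements of $\Om^*(T\times U)/\Om^{>k,*}(T\times U)$ depending smoothly on $t$. It commutes with $d_U$.

Take the $(k,m)$-component of $c(\om[\phi\circ e])$. By (a), its value at a given $t$ depends only on $\om$, $\phi$ and the function $u(t,\cdot)$. Call it $(R_u\om)[\phi]$, and put
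\begin{equation}\label{M}
(M_f\om)[\phi]=\frac{d}{dt}\Big|_{t=0}(R_{1+tf}\om)[\phi].
\end{equation}
The construction is natural in $T$, $U$ and $Y$. Property (ii) holds because $c$ commutes with $d_U$. Linearity in $f$ follows from the smooth dependence on $(t_1,t_2)$.

If $u$ does not depend on $x$, then $e$ is a change of parameters, and $\om[\phi\circ e]=e^*\om[\phi]$ by (a). The homomorphism $c\circ e^*$ fixes functions and the $dx^\la$, and multiplies one-forms on $T$ by $u$. Hence $R_u\om=u^k\om$, which completes (i).

In the situation of (iii), the morphisms (\ref{e}) for $u=1+tf$ and for $u=1$ coincide on the $r$-th neighbourhood of $x=x_0$. By (b), $(R_{1+tf}\om)[\phi]$ and $\om[\phi]$ coincide at $x_0$. This proves (iii).

It remains to check (b) for $M_f\om$. Let $\phi,\phi'$ agree to order $r$ along $\xi$. Define $\xi':Q\to U$ by
\[
\xi'^\la=\xi^\la+\eta\,u(t,\xi)\,d_T\xi^\la .
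\]
Since $\eta^2=0$, the function $e^*(x^\la-\xi^\la)$ vanishes on the graph of $\xi'$. Thus $e^*I_\xi\subset I_{\xi'}$, and $\phi\circ e$, $\phi'\circ e$ agree to order $r$ along $\xi'$. The values of $\om$ on them differ by an element of $I_{\xi'}\Om^*(Q\times U)$. Now $c(x^\la-\xi'^\la)=x^\la-\xi^\la$. Taking the $(k,m)$-component and the $t$-derivative gives (b).
\end{proof}

\section{Cohomology of the variational bicomplex}

\begin{theo}\label{main}
Let $Y$ be any graded space over $X$.

(i) For every $k\geq1$, there are operators $\vk:\cS^{k,m}\to\cS^{k,m-1}$ and $\vr:\cS^{k,n}\to\cS^{k,n}$ such that $\vr d_H=0$, $\vr^2=\vr$ and
\begin{equation}\label{hom}
\om=d_H\vk\om+\vk d_H\om\quad(m<n),\qquad \om=d_H\vk\om+\vr\om\quad(m=n).
\end{equation}
They send forms of order $r$ to forms of order at most $2r$, and commute with pull-back by all morphisms $Y'\to Y$ over $X$. The operator $\vk$ depends only on a linear connection on $X$, and $\vr$ is canonical. In particular, with $E_k=\vr(\cS^{k,n})$, the rows
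\[
0\to\cS^{k,0}\xrightarrow{d_H}\cS^{k,1}\to\cdots\xrightarrow{d_H}\cS^{k,n}\xrightarrow{\vr}E_k\to0
\]
are exact.

(ii) The variational complex
\begin{equation}\label{var}
0\to\cS^{0,0}\xrightarrow{d_H}\cdots\xrightarrow{d_H}\cS^{0,n}\xrightarrow{\delta}E_1\xrightarrow{\delta}E_2\to\cdots,\qquad\delta=\vr\, d_V,
\end{equation}
has cohomology $H^*_\infty(Y)$. In degrees at most $n$, the isomorphism is induced by $h_0$.

(iii) If $Y$ is a local product, then $j$ induces an isomorphism $H^*(Y)\cong H^*_\infty(Y)$.
\end{theo}

We prove the three assertions in turn.

\medskip
(i) We begin with the exactness of the Spencer complex, in the form that we need. Let $C^0$ be any $C^\infty(X)$-module. Suppose that $C^*=\Om^*(X)\otimes_{C^\infty(X)}C^0$ carries a differential $d_H$ which obeys the Leibniz rule over $\Om^*(X)$.

Let $\cJ^q$ be the module of sections of the bundle of $q$-jets of functions on $X$. It is projective of finite rank and is generated by the jets $j^qf$. An element of
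\[
\cD^m_q=\mathrm{Hom}_{C^\infty(X)}(\cJ^q,C^m)
\]
is thus determined by the differential operator $f\mapsto P(f)$ which it defines. Put $\cD^m=\bigcup_q\cD^m_q$ and $\partial P=d_H\circ P$.

\begin{lem}\label{spencer}
A linear connection on $X$ determines operators $G$ and $\Psi_\infty$ on the complex $(\cD^*,\partial)$ such that
\[
1-\Psi_\infty=\partial G+G\partial .
\]
Here $\Psi_\infty$ is a chain map which vanishes in degrees $m<n$ and projects $\cD^n$ onto $\cD^n_0=C^n$.
\end{lem}

\begin{proof}
Symmetrized covariant derivatives identify
\[
\cD^m=\bigoplus_{q\geq0}\Gamma\big(\textstyle\bigwedge^mT^*X\otimes S^qTX\big)\otimes_{C^\infty(X)}C^0.
\]
Regard $S^qTX$ as polynomials in a covector $p=p_\la dx^\la$. By the Leibniz rule, $\partial=\partial_0+\partial_1$, where $\partial_0=p\,\wedge$ raises $q$ by one and $\partial_1$ does not raise $q$.

Let $\iota_\la$ be contraction with $\partial/\partial x^\la$. On the $(m,q)$-summand, define
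\[
G_0=\frac1{n-m+q}\sum_\la\iota_\la\frac{\partial}{\partial p_\la}\quad(q>0),\qquad G_0=0\quad(q=0).
\]
The anticommutator of $p\,\wedge$ and $\sum\iota_\la\,\partial/\partial p_\la$ is $(n-m)+q$. Therefore $\partial_0G_0+G_0\partial_0=1$ on every summand except $(m,q)=(n,0)$.

The chain map $\Psi=1-\partial G_0-G_0\partial$ is the identity on $\cD^n_0$. On every other summand it equals $-\partial_1G_0-G_0\partial_1$, and so lowers $q$. In particular, it kills $\cD^m_0$ for $m<n$. Hence, for each $P$, the sequence $\Psi^aP$ becomes constant. Call its limit $\Psi_\infty P$, and put
\[
G=G_0\sum_{a\geq0}\Psi^a .
\]
On $\cD^m_q$, only the terms with $a<q$ contribute. Summing the identities $(\partial G_0+G_0\partial)\Psi^a=\Psi^a-\Psi^{a+1}$ proves the lemma.
\end{proof}

By (\ref{tens}), the lemma applies to $C^*=\cS^{k,*}$. For $\om\in\cS_r^{k,m}$, put
\[
P_\om(f)=k^{-1}M_f\om .
\]
We claim that $P_\om$ defines an element of $\mathrm{Hom}(\cJ^r,\cS^{k,m}_r)$. Suppose that $\sum g_a\,j^rf_a=0$. For each point $x_0$, the function $\sum g_a(x_0)f_a$ has zero $r$-jet at $x_0$. By Proposition \ref{mult}, $\sum g_aM_{f_a}\om$ vanishes at $x_0$ on every family. It is therefore zero, which proves the claim. The same proposition gives
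\begin{equation}\label{retr}
P_{d_H\om}=\partial P_\om,\qquad P_\om(1)=\om .
\end{equation}
Thus the row $\cS^{k,*}$ is a retract of $\cD^*$. Define
\[
\vk\om=(GP_\om)(1),\qquad \vr\om=(\Psi_\infty P_\om)(1).
\]
Lemma \ref{spencer} and (\ref{retr}) give (\ref{hom}) and $\vr d_H=0$. Applying $\vr$ to the second formula in (\ref{hom}) gives $\vr^2=\vr$.

Both $\vk$ and $\vr$ involve at most $r$ applications of $\Psi$, and each of these applies $d_H$ to the coefficients at most once. Lemma \ref{ord} then gives the order bound. Naturality follows from that of $M_f$.

Finally, for $m=n$ we have $P_\om(f)=f\vr\om+d_H((GP_\om)(f))$. Hence
\begin{equation}\label{int}
\int_U(M_f\om)[\phi]=k\int_Uf\,(\vr\om)[\phi]
\end{equation}
for all $f$ with compact support in $U$. This determines $\vr$ without reference to the connection.

\medskip
(ii) Map $\cS^q$ to the degree $q$ term of (\ref{var}) by $h_0$ if $q\leq n$. If $q>n$, apply $\vr$ to the component in $\cS^{q-n,n}$. Since $\vr d_H=0$, and $\vr d_V\vr=\vr d_V$ by (\ref{hom}), this is a surjective chain map. Its kernel is the total complex of a first quadrant bicomplex with rows
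\[
0\to\cS^{k,0}\to\cdots\to\cS^{k,n-1}\to d_H\cS^{k,n-1}\to0,\qquad k\geq1 .
\]
These rows are exact by (i), so the kernel is acyclic.

\medskip
(iii) We first contract the derivatives of a field inside one product chart.

\begin{lem}\label{loc}
Let $U_0$ be a coordinate domain, $F$ a graded space, and $Z$ an open subspace of $U_0\times F$. There are operators $p:\cS^q(Z)\to\Om^q(Z)$ and $K:\cS^q(Z)\to\cS^{q-1}(Z)$ such that
\[
dK+Kd=1-jp,\qquad pj=1,\qquad Kj=0,\qquad K(j\alpha\wedge\om)=(-1)^{|\alpha|}j\alpha\wedge K\om .
\]
They commute with restriction to open subspaces, and $K$ raises the jet order by at most one.
\end{lem}

\begin{proof}
Write a family as $\phi(t,x)=(x,\psi(t,x))$, where $t$ stands for the parameters in $T$. Consider the family
\[
\Phi(\nu,t,z;x)=\big(x,\ \psi(t,z+\nu(x-z))\big)
\]
with parameters $(\nu,t,z)\in\R\times T\times U$. Let $\Delta$ be the embedding $(\nu,t,z)\mapsto(\nu,t,z;z)$. Then $\Phi\circ\Delta=\phi\circ\pr$. Hence $\Phi$ is defined, with values in $Z$, on an open neighbourhood of the image of $\Delta$. Put
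\[
\widetilde\om[\phi]=\Delta^*\om[\Phi]\in\Om^*(\R\times T\times U),\qquad
(K\om)[\phi]=\int_0^1\big(\partial_\nu\rfloor\widetilde\om[\phi]\big)\,d\nu .
\]
For a plot $y=(\xi,v):T\to Z$, the family $(t,x)\mapsto(x,v(t))$ is defined near the graph of $\xi$. Let $(p\om)[y]$ be the pull-back, along this graph, of the value of $\om$ on that family. Clearly $pj=1$.

The restriction of $\widetilde\om[\phi]$ to $\nu=1$ is $\om[\phi]$, and its restriction to $\nu=0$ is $(jp\om)[\phi]$. The map $\om\mapsto\widetilde\om[\phi]$ respects products and $d$, and sends $j\alpha$ to $\pr^*\alpha[\phi]$. The remaining identities follow. Compatibility with restriction and condition (a) hold by construction.

To check (b), let $\om$ have order at most $r$, and let $\phi,\phi'$ agree to order $r+1$ along $\xi$. Restrict the parameters $(\nu,t,z)$ to $\R\times T^1_\xi$. There, products of two components of $z-\xi$ vanish. So any product of $r+2$ components of
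\[
z+\nu(x-z)-\xi=(z-\xi)+\nu(x-z)
\]
lies in $I_z^{r+1}$. Thus $\Phi$ and $\Phi'$ agree to order $r$ along $z$. By (b), $\widetilde\om[\phi]$ and $\widetilde\om[\phi']$ have the same pull-back to $\R\times T^1_\xi$. They therefore differ by an element of the ideal generated by the $z^\la-\xi^\la$. Contraction with $\partial_\nu$ and integration preserve this ideal.
\end{proof}

Let $Y_i,\chi_i$ be as in Definition \ref{lp}, and let $K_i,p_i$ be the operators of Lemma \ref{loc} on $Y_i$. Extending by zero, and omitting $j$ in front of $\chi_i$, put
\[
K=\sum\chi_iK_i,\qquad p=\sum\chi_ip_i,\qquad N=\sum d\chi_i\wedge K_i .
\]
These sums are locally finite on each plot. The order bound in Lemma \ref{loc} is uniform in $i$, so $K$ and $N$ act on $\cS^*$. We have $pj=1$ and $Nj=0$, and
\[
\Pi:=1-dK-Kd=jp-N
\]
is a chain map homotopic to the identity, with $\Pi j=j$.

Each $K_i$ commutes with restrictions and, up to sign, with multiplication by the $d\chi_l$. Consequently,
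\[
N^a\om=\pm\sum d\chi_{i_1}\wedge\cdots\wedge d\chi_{i_a}\wedge K_{i_1}\cdots K_{i_a}\om ,
\]
which vanishes for $\om\in\cS^q$ and $a>q$. By induction,
\[
\Pi^a=jp\sum_{b<a}(-N)^b+(-N)^a .
\]
Hence $\Pi^{q+1}$ maps $\cS^q$ into $j\Om^q(Y)$.

Recall that $j$ is an injective chain map. Every closed $\om\in\cS^q$ is cohomologous to $\Pi^{q+1}\om$, so $j$ is surjective on cohomology. If $j\alpha=d\beta$ with $\alpha$ of degree $q$, then $j\alpha=d\Pi^q\beta$ with $\Pi^q\beta\in j\Om^{q-1}(Y)$. So $j$ is also injective on cohomology. Theorem \ref{main} is proved. \hfill$\square$

\begin{cor}\label{inv}
Let $Y$ be a local product. Every $d_H$-closed form in $\cS^{0,m}$, $m<n$, and every Lagrangian $L\in\cS^{0,n}$ with $\delta L=0$, equals $h_0j\alpha+d_H\sigma$ for a closed form $\alpha$ on $Y$. A $\delta$-closed element of $E_1$ is the Euler--Lagrange form of a global Lagrangian of finite jet order if and only if its class in $H^{n+1}(Y)$ vanishes.
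\end{cor}

For instance, let $Y$ be a locally trivial bundle of cones in a graded vector bundle, such as a bundle of pure spinors or of components of a nilpotent superfield. Scaling retracts $Y$ onto $X$. So the variational complex has cohomology $H^*(X)$, however singular the cone is.

\begin{rem}
Assertion (iii) needs a hypothesis. Let $X=\R$, and let $Y\subset\R^2$ be the zero locus of $y^2-x^2$. Scaling contracts $Y$, so $H^0(Y)=\R$. A family is a function $\phi$ with $\phi^2=x^2$. Its reduced part is smooth, and so locally equals $\pm x$. Then $\phi\pm x$ is invertible for $x\neq0$, whence $\phi=\pm x$. Thus $\phi\mapsto\partial_x\phi$ is a closed, non-constant element of $\cS^{0,0}$.

Assertion (i) does not extend to constraints on derivatives. Under the constraints $y_\la=0$, the form $d_Vy$ is non-zero and $d_H$-closed.
\end{rem}

The same argument works for the polynomial forms of \cite{gms}, with an arbitrary ideal of constraints. Let $X=\R^n$. Let $B$ be the algebra of polynomials, or of convergent power series, in finitely many even and odd variables $s^A$. Put
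\[
\cP=\Om^*(\R^n)\otimes B\big[s^A_\La\ (|\La|>0),\ ds^A_\La\ (|\La|\geq0)\big],
\]
with the usual total derivatives $d_\La$ and contact forms $\theta^A_\La=d_Vs^A_\La$. For a $\mathbb Z_2$-graded ideal $\mathfrak a\subset B$, let $\cI\subset\cP$ be generated by $d_\La g$ and $d(d_\La g)$, $g\in\mathfrak a$. Then $\cP/\cI$ is the bicomplex of jets of $A=B/\mathfrak a$. Write $\Om^*_A=B[ds^A]/(\mathfrak a,d\mathfrak a)$.

\begin{prop}\label{alg}
For every $\mathfrak a$, the contact rows of $\cP/\cI$ are exact, and its variational complex has cohomology $H^*(\Om^*_A)$.
\end{prop}

\begin{proof}
The ideal $\cI$ is also generated by $d_\La g$ and $d_\La d_Vg$. Let $M_f$ be the even derivation of $\cP$ which kills horizontal forms and sends $\theta^A_\La$ to $d_\La(f\theta^A)$. It commutes with total derivatives, is a differential operator in $f$, and satisfies $M_1=k$ on $k$-contact forms. It preserves $\cI$, since
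\[
M_f(d_\La d_Vg)=d_\La(f\,d_Vg).
\]
Thus (\ref{retr}) holds in $\cP/\cI$, and steps (i) and (ii) above apply.

Give $s^A_\La$ and $ds^A_\La$ the weight $|\La|$. The weight operator is $d\iota+\iota d$, where $\iota$ is the odd derivation which kills functions and the $dx^\la$ and sends $ds^A_\La$ to $|\La|s^A_\La$. It preserves $\cI$, because $\iota\,d(d_\La g)=|\La|\,d_\La g$. So the parts of $\cP/\cI$ of positive weight are acyclic for $d$. The part of weight zero is $\Om^*(\R^n)\otimes\Om^*_A$.
\end{proof}

Let $g\in\R\{y^0,\dots,y^e\}$, $e\geq1$, vanish at the origin and have an isolated complex critical point there. Its Milnor and Tjurina numbers are
\[
\mu=\dim\R\{y\}/(\partial g),\qquad \tau=\dim\R\{y\}/(g,\partial g).
\]
Put $A=\R\{y\}/(g)$. By the results of Brieskorn and Sebastiani \cite{bri,seb}, $H^0(\Om_A^*)=\R$, the group $H^e(\Om^*_A)$ has dimension $\mu-\tau$, and all other groups vanish. These results are stated over $\mathbb C$, and complexification preserves the dimensions. By Saito's theorem \cite{sai}, $\mu=\tau$ if and only if $g$ is quasi-homogeneous in suitable complex coordinates. Proposition \ref{alg} gives the following.

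\begin{cor}\label{hyp}
The variational complex of fields on $\R^n$ with values in the germ $g=0$ has cohomology $\R$ in degree $0$, cohomology of dimension $\mu-\tau$ in degree $e$, and no other cohomology. Thus the algebraic Poincar\'e lemma holds if and only if $g$ is quasi-homogeneous.
\end{cor}

For $e=n$, the number $\mu-\tau$ counts null Lagrangians which are not divergences. For $e=n+1$, it counts source forms which satisfy the Helmholtz conditions but have no Lagrangian. For example,
\[
g=(y^0)^4+(y^1)^5+(y^0)^2(y^1)^3+(y^2)^2+\cdots+(y^e)^2
\]
has $\mu=12$ and $\tau=11$. The failure of the ordinary Poincar\'e lemma for singularities of this kind goes back to Reiffen \cite{rei}.

\section{Contact supersymmetries}

Let $Y$ again be any graded space over $X$. Let $D$ be the test space with $\cO(D)=\R[\ve]/(\ve^2)$, where $\ve$ is even or odd.

A \emph{vertical contact supersymmetry} $\up$ of parity $|\up|=|\ve|$ assigns to each family $\phi$ a family
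\[
\up\phi:D\times T\times U\to Y
\]
which equals $\phi$ at $\ve=0$. We require compatibility with the pull-backs in Definition \ref{form}(a). We also require an integer $\ell$ such that, for all $r$, if $\phi,\phi'$ agree to order $r+\ell$ along $\xi$, then $\up\phi,\up\phi'$ agree to order $r$ along $\xi$. On a graded manifold, this says that $\up\phi=\phi+\ve\,\up^A[\phi]$ with functions $\up^A$ of finite jet order, as in \cite{gms}.

The Lie derivative $\bL_\up$ and the contraction $i_\up$ are defined by the expansion
\begin{equation}\label{exp}
\om[\up\phi]=\om[\phi]+\ve\,(\bL_\up\om)[\phi]+d\ve\,(i_\up\om)[\phi]+\cdots,
\end{equation}
where the omitted terms contain $\ve\,d\ve$ or $(d\ve)^2$. Both operators raise the jet order by at most $\ell$. The first preserves the bidegree, and the second lowers the contact degree by one. Applying $d_H$ and $d_V$ to (\ref{exp}) and comparing coefficients, we obtain
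\begin{equation}\label{cart}
\begin{gathered}
i_\up d_H+(-1)^{|\up|}d_Hi_\up=0,\qquad i_\up d_V+(-1)^{|\up|}d_Vi_\up=\bL_\up,\\
\bL_\up d_H=(-1)^{|\up|}d_H\bL_\up,\qquad \bL_\up d_V=(-1)^{|\up|}d_V\bL_\up .
\end{gathered}
\end{equation}

\begin{prop}\label{fvf}
Let $L\in\cS^{0,n}$ be a Lagrangian on any graded space, and put $\Xi=-\vk d_VL$. Then $d_VL=\delta L-d_H\Xi$. Every vertical contact supersymmetry satisfies the first variational formula
\[
\bL_\up L=i_\up\delta L+(-1)^{|\up|}d_H(i_\up\Xi).
\]
\end{prop}

\begin{proof}
The first equality is (\ref{hom}) for $\om=d_VL$. Since $i_\up L=0$, we have $\bL_\up L=i_\up d_VL$. Now use (\ref{cart}).
\end{proof}

By (\ref{int}), $\delta L$ is the density of the first variation of the action. Call $\phi$ a solution if the coefficient of $d\ve$ in $(\delta L)[\psi]$ vanishes for every extension $\psi$ of $\phi$ to $D\times T\times U$, with $\ve$ of either parity. If $\bL_\up L=d_H\sigma$, then Proposition \ref{fvf} shows that the global current
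\[
(-1)^{|\up|}i_\up\Xi-\sigma
\]
is conserved on solutions.

\section{Cohomology of nilpotent contact supersymmetries}

We call $\up$ \emph{nilpotent} if it is odd and $\bL_\up i_\up=i_\up\bL_\up$. On a graded manifold, the commutator is the contraction with $\pm[\up,\up]$, so this is the notion used in \cite{gms}. In general, (\ref{cart}) gives $\bL_\up=i_\up d-d\,i_\up$ and $\bL_\up d=-d\bL_\up$. Therefore
\[
\bL_\up^2=i_\up\bL_\up d+d\bL_\up i_\up=-\bL_\up^2,
\]
that is, $\bL_\up^2=0$.

An action of the odd line is nilpotent. Indeed, if $\up(\up\phi)$ is the pull-back of $\up\phi$ by $\ve=\ve_1+\ve_2$, then both $\bL_\up i_\up\om$ and $i_\up\bL_\up\om$ equal the coefficient of $\ve\,d\ve$ in (\ref{exp}). An example is the pure spinor transformation
\[
(y^a,\vartheta,w)\mapsto(y^a+\ve\,w\Gamma^a\vartheta,\ \vartheta+\ve w,\ w),
\]
where $\vartheta$ is odd and the $\Gamma^a$ are symmetric matrices. It is an action on the singular space $w\Gamma^aw=0$, but not on the ambient manifold.

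Write $C^m=\cS^{0,m}$. Let $\bs$ be the restriction of $\bL_\up$ to $C^*$, and put $\ts=d_H+\bs$. The iterated cohomology $H^m(\bs|d_H)$ is the cohomology of $\bs$ on $H^m(C^*,d_H)$. The relative cohomology $H^m(\bs/d_H)$ is the cohomology of $\bs$ on $C^m/d_HC^{m-1}$. No charge number is assumed, so the complexes with differentials $\bs$ and $\ts$ are graded by parity.

Nilpotency gives $i_\up^ad=d\,i_\up^a+a\bL_\up i_\up^{a-1}$. Hence $e^{i_\up}d=(d+\bL_\up)e^{i_\up}$, and
\[
\gamma=h_0\circ e^{i_\up}:(\cS^*,d)\to(C^*,\ts)
\]
is a chain map. This exponential is a standard device in BRST theory (cf.\ \cite{bk}), as is the use of exact couples for descent equations \cite{bbh,dtv}.

\begin{theo}\label{brst}
Let $\up$ be a nilpotent contact supersymmetry on any graded space $Y$ over $X$.

(i) For $m<n$, the projection $h_0$ induces an isomorphism $H^m_\infty(Y)\cong H^m(\bs|d_H)$.

(ii) For every $0\leq m\leq n$, there is an exact triangle
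\[
H^{<m}_\infty(Y)\xrightarrow{\ \gamma\ }H(C^*/C^{>m},\ts)\longrightarrow H^m(\bs/d_H)\longrightarrow H^{<m}_\infty(Y),
\]
in which the second arrow takes the component of form degree $m$ and the third is odd.

If $Y$ is a local product, $H^*_\infty(Y)$ may be replaced by $H^*(Y)$.
\end{theo}

\begin{proof}
(i) By Theorem \ref{main}(ii), $h_0$ identifies $H^m_\infty(Y)$ with $H^m(C^*,d_H)$. For a closed form $\om\in\cS^m$, we have
\[
\bs h_0\om=h_0\bL_\up\om=-d_Hh_0i_\up\om .
\]
So $\bs$ acts by zero on this group.

(ii) The case $m=0$ is trivial, so let $m\geq1$. The projection $C^*/C^{>m}\to C^m/d_HC^{m-1}$ intertwines $\ts$ and $\bs$. Its kernel is $\mathcal K=C^{<m}\oplus d_HC^{m-1}$. It suffices to show that $\gamma$ identifies $H^{<m}_\infty(Y)$ with $H(\mathcal K,\ts)$.

For $l<m$, let $Z^l\subset C^l$ be the space of $d_H$-closed forms, and put $\mathsf t_lC=C^{<l}\oplus Z^l$. These spaces form an increasing filtration by subcomplexes of $\mathcal K$. Define $\mathsf t_l\cS$ in the same way, using the total degree and $d$. If $\om\in\cS^l$, then $\gamma\om$ has form degree at most $l$, and its component of degree $l$ is $h_0\om$. Hence $\gamma(\mathsf t_l\cS)\subset\mathsf t_lC$.

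The quotient $\mathsf t_lC/\mathsf t_{l-1}C$ contains the subcomplex
\[
(C^{l-1}/Z^{l-1})\oplus d_HC^{l-1}.
\]
This is the cone of an isomorphism, so it is acyclic. The further quotient by it is $H^l(C^*,d_H)$, on which the differential vanishes by (i). Likewise, $\mathsf t_l\cS/\mathsf t_{l-1}\cS$ has cohomology $H^l_\infty(Y)$. The map induced by $\gamma$ between these groups is the isomorphism $h_0$.

By induction on $l$, the map $\gamma:\mathsf t_{m-1}\cS\to\mathsf t_{m-1}C$ is a quasi-isomorphism. Its source has cohomology $H^{<m}_\infty(Y)$. Finally, $\mathcal K/\mathsf t_{m-1}C$ is again the cone of an isomorphism, and hence acyclic.
\end{proof}

For $m=n$, relative and iterated cohomology coincide, and we obtain the exact sequence
\[
0\to\mathrm{Coker}\,\gamma\to H^n(\bs|d_H)\to\mathrm{Ker}\,\gamma\to0,\qquad \gamma:H^{<n}_\infty(Y)\to H(C^*,\ts).
\]
The proof applies without change to the polynomial algebra of \cite{gms}. There $H^*_\infty(Y)$ becomes $H^*(X)$, on which $\gamma$ is induced by inclusion, and this sequence is Theorem 6.5 of that paper.

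\begin{rem}\label{corr}
Theorem 6.4 of \cite{gms} asserts that iterated cohomology of form degree $m<n$ embeds in total cohomology. This fails in general. Take one odd field $c$ and $\up=\partial/\partial c$, a supersymmetry of the type considered in Remark 5.2 there. The constant $1$ has a non-zero iterated class, because $d_H$-closed functions are constant and are killed by $\bs$. On the other hand, $\ts c=1+d_Hc$, and $d_Hc$ is even, nilpotent and $\ts$-closed. Hence
\[
\ts\Big(c\sum_{a=0}^n(-d_Hc)^a\Big)=1,
\]
and the total cohomology vanishes. By Theorem \ref{brst}, the correct statement is that the kernel of $\gamma$ is a quotient of $H^n(\bs|d_H)$.
\end{rem}

\section{Conclusion}

The exactness of the contact rows does not depend on any regularity of the field space. It rests only on the possibility of reparametrizing a family of fields separately at each point of $X$. The first variational formula, Noether currents and the descent equations are therefore available on every graded space. For local products, singularities enter the variational cohomology only through $H^*(Y)$, and Corollary \ref{hyp} shows that this contribution can be non-zero on a contractible germ.

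We do not claim that the order bound $2r$ is optimal. As in \cite{gms}, the top degree iterated cohomology is expressed through the total cohomology, which depends on the particular supersymmetry.

\section{Appendix}

\noindent{\it Appendix A. Comparison with jets of graded manifolds.}
Let $Y\to X$ be a submersion of a graded manifold, with adapted coordinates $(x^\la,s^A)$. Let $J^rY$ be its graded jet manifold, with coordinates $(x^\la,s^A_\La)$, $|\La|\leq r$. A family has a prolongation $J^r\phi:T\times U\to J^rY$.

A form $\beta$ on $J^rY$ defines the rule $\phi\mapsto(J^r\phi)^*\beta$. This rule has order at most $r+1$, because the restriction of $J^r\phi$ to $T^1_\xi$ is determined by that of $\phi$ to $T^{r+1}_\xi$.

Conversely, let $\om\in\cS^*$ have order at most $r$. Every plot of $J^rY$ is locally the composition of a graph $T\to T\times U$ with some $J^r\phi$: take for $\phi$ a Taylor polynomial. By (b), the pull-back of $\om[\phi]$ along this graph does not depend on the choice of $\phi$. These pull-backs are natural in $T$, and so define a form $\beta$ on $J^rY$. Applying this to the family $(t,z;x)\mapsto\phi(t,x)$ and the graph $x=z$ gives $(J^r\phi)^*\beta=\om[\phi]$.

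The two constructions are mutually inverse. Therefore $\cS^*=\varinjlim\Om^*(J^rY)$. The bidegrees agree, since $\theta^A_\La[\phi]=d_T\partial_\La\phi^A$.

Formula (\ref{M}) now shows that $M_f$ is the derivation $\theta^A_\La\mapsto d_\La(f\theta^A)$. Integration by parts in (\ref{int}) gives
\[
\vr\om=\frac1k\sum_\La(-1)^{|\La|}\theta^A\wedge d_\La(\partial^\La_A\rfloor\om),
\]
which is the projector used in \cite{gms}.

Finally, let $Y$ be the product over $X$ of an affine bundle and an odd vector bundle. Choose affine trivializations and a partition of unity on $X$. Then $M_f$, $\vk$, $K_i$ and $p_i$ all preserve polynomial forms. Scaling towards a section retracts the polynomial forms on $Y$ onto $\Om^*(X)$. Thus the proof of Theorem \ref{main} recovers Theorem 4.1 of \cite{gms}, extended to all contact degrees and to the whole variational complex.

\end{document}
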